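\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
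\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hs}{H}

\title{Pieri resolutions in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The pure resolutions of Eisenbud, Fl\o ystad, and Weyman and the Pieri resolutions of Sam and Weyman are constructed in characteristic $0$, and their reductions modulo $p$ need not be exact. We show that in every characteristic, over a large enough field, the ordinary polynomial ring has pure resolutions with exactly the same ranks and torus characters. The idea is to replace $\GL(V)$ by a quantum group that acts on the commutative polynomial ring. This answers a question of Fl\o ystad. The same method gives the terms of all Pieri resolutions, and toric vector bundles on projective space whose cohomology obeys Bott's theorem in characteristic $p$. We also prove that the Betti tables of $\GL(V)$-equivariant modules generate a dense subcone of the Boij--S\"oderberg cone over any field.
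\end{abstract}

\tableofcontents

\section*{Introduction.}

In this paper we carry the equivariant constructions of Boij--S\"oderberg theory over to positive characteristic. The first proof that pure resolutions exist \cite{efw} used Schur modules, as did the earlier work of Olver \cite{olver} and the more general Pieri resolutions of Sam and Weyman \cite{sw}. These constructions need either Bott's theorem or the complete reducibility of representations of the general linear group. Both fail in characteristic $p$, and so does reduction modulo $p$ \cite[\S 3]{sam}. Eisenbud and Schreyer \cite{es} found pure resolutions over every field by another method. Theirs have different ranks, and in general are not equivariant even for the diagonal torus.

Let us fix notation and describe the results.

Let $K$ be a field, let $V$ have basis $x_1, \dots, x_n$, and put $A = \Sym(V)$. An $A$-module is equivariant for the diagonal torus exactly when it is $\Z^n$-graded. Given positive integers $e_1, \dots, e_n$, set
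\begin{equation} \label{alphas}
  \lambda_i = \sum_{j > i} (e_j - 1), \qquad
  \alpha(i) = (\lambda_1 + e_1, \dots, \lambda_i + e_i, \lambda_{i+1}, \dots, \lambda_n).
\end{equation}
Theorem~\ref{pure} says that if $K$ is infinite, or finite and large enough, then there is a $\Z^n$-graded module of finite length with minimal free resolution
\begin{equation} \label{purecomplex}
  0 \to A \otimes W_{\alpha(n)} \to \cdots \to A \otimes W_{\alpha(1)} \to A \otimes W_{\alpha(0)},
\end{equation}
where the character of $W_\alpha$ is the Schur polynomial $s_\alpha$. This resolution is pure, and its $i$th differential has degree $e_i$.

Fl\o ystad \cite{floystad} identified the linear span of the Betti tables of $\Z^n$-graded pure resolutions with an ideal in a Laurent polynomial ring. He showed that it is the unit ideal in characteristic $0$ and for $n = 2$. He asked whether it is always nonzero, and whether it is always the unit ideal. Corollary~\ref{floystadquestion} answers both questions affirmatively over every field.

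\begin{eg}
  Let $n = 3$ and $(e_1, e_2, e_3) = (4,2,1)$. Up to a shift, \eqref{purecomplex} reads
  \[
  0 \to A(-7)^{24} \to A(-6)^{42} \to A(-4)^{21} \to A^3,
  \]
  with characters $s_{(5,2,1)}$, $s_{(5,2,0)}$, $s_{(5,0,0)}$, and $s_{(1,0,0)}$. In characteristic $5$, no $\GL(V)$-equivariant resolution has these characters (Example~\ref{failure}).
\end{eg}

The construction is in Section~\ref{quantumsection}. We deform the group and leave the ring unchanged. Dipper and Donkin \cite{dd} found a quantum general linear group that coacts on the \emph{commutative} ring $A$, an instance of what Manin \cite{manin} calls hidden symmetry. When its parameter $q$ is transcendental, its polynomial representations are completely reducible in every characteristic. We use this to build an exact functor $\Phi$ from $\Z^n$-graded $K[y_1, \dots, y_n]$-modules supported on partitions to $\Z^n$-graded $A$-modules. Theorem~\ref{main} states that
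\[
  \ch \Tor_i^A(\Phi(N), K) = \sum_{\nu \text{ a partition}} \dim \Tor_i^{K[y]}(N, K)_\nu \cdot s_\nu .
\]
The resolution \eqref{purecomplex} comes from a monomial complete intersection. Other monomial ideals give the minimal Pieri resolutions with any number of relations (Corollary~\ref{pieri}), where \cite{sw} gives a procedure that need not produce a minimal resolution.

In characteristic $0$ and for $q=1$, the dictionary behind $\Phi$ is known. Olver \cite[\S 8]{olver} normalized the Pieri maps so that they commute. Equivariant bundles and modules are described by quivers with commutativity relations in \cite{or} and \cite{ss}. The new point is that this dictionary survives the deformation while its output remains a module over the ordinary polynomial ring.

Section~\ref{bottsection} treats vector bundles. For each partition $\mu$ we construct a toric vector bundle on $\P^{n-1}$ whose cohomology, with its torus characters, is the one that Bott's theorem gives for the irreducible homogeneous bundle of weight $\mu$ (Theorem~\ref{bott}). So in every characteristic there are toric supernatural bundles for all root sequences, and toric Ulrich bundles on all Veronese varieties.

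Section~\ref{glsection} returns to the group $\GL(V)$ itself. We show that over any field, the Betti table of every finite length module is a limit of rescaled Betti tables of $\GL(V)$-equivariant modules (Theorem~\ref{density}). We fall short of the strongest statement one could hope for. We do not know whether every pure table has a multiple which is \emph{exactly} the table of a $\GL(V)$-equivariant module in characteristic $p$ (Problem~\ref{openproblem}).

\section{Background.}

Section~\ref{notationsection} fixes notation and explains how to specialize the parameter $q$. Section~\ref{heckesection} recalls the facts about Hecke algebras that we use.

\subsection{Partitions and gradings.} \label{notationsection}

Let $\eps_1, \dots, \eps_n$ be the standard basis of $\Z^n$. A {\bf partition} is an element $\lambda \in \Z^n$ with $\lambda_1 \ge \cdots \ge \lambda_n \ge 0$, and $|\lambda|$ is the sum of its entries. Its diagram has $\lambda_i$ boxes in the $i$th row; this is the transpose of the convention in \cite{sw}. We call $\nu / \lambda$ a {\bf horizontal strip} if
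\[
  \nu_1 \ge \lambda_1 \ge \nu_2 \ge \lambda_2 \ge \cdots \ge \nu_n \ge \lambda_n.
\]
For any $\gamma \in \Z^n$ put $s_\gamma = \det(t_j^{\gamma_i + n - i}) / \det(t_j^{n-i})$. The {\bf character} of a $\Z^n$-graded vector space $W$ is $\ch W = \sum_\gamma \dim W_\gamma \cdot t^\gamma$. We give $x_i$ degree $\eps_i$. Pieri's formula \cite[I.(5.16)]{macdonald} then says that
\begin{equation} \label{pieriformula}
  \ch A \cdot s_\lambda = \sum_{\nu / \lambda \text{ a horizontal strip}} s_\nu .
\end{equation}

For $q \in K^\times$ and $k \ge 0$, put $[k] = 1 + q + \cdots + q^{k-1}$ and $[-k] = -q^{-k}[k]$. We call $q$ {\bf admissible} if $[k] \ne 0$ for all $k \ne 0$. In characteristic $0$ the value $q = 1$ is admissible. In characteristic $p$, any $q$ that is transcendental over $\F_p$ is admissible. The next lemma handles fields with no such element.

\begin{lemma} \label{specialize}
  Let $F$ be a bounded complex of finitely generated free $\Z^n$-graded modules over $\F_p(q)[x_1, \dots, x_n]$, with $q$ transcendental. There is a constant $c$ with the following property. Over every field of characteristic $p$ with more than $c$ elements, there is a complex of free $\Z^n$-graded modules whose terms and homology modules have the same characters as those of $F$. It is minimal if $F$ is.
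\end{lemma}

\begin{proof}
  The complex is defined over $D = \F_p[q, 1/f]$ for some nonzero polynomial $f$. By generic freeness we may enlarge $f$ so that its homology modules are flat over $D$. Taking homology then commutes with every base change $D \to K$. Such a homomorphism exists once $K$ has more than $\deg f$ elements. Matrix entries without constant term keep this property.
\end{proof}

We say that a statement holds for {\bf large $K$} if it holds for all infinite fields and, for each prime $p$, for all but finitely many finite fields of characteristic $p$.

\subsection{Hoefsmit's seminormal form.} \label{heckesection}

Let $q$ be admissible. The Hecke algebra $H_m$ has generators $T_1, \dots, T_{m-1}$, subject to the braid relations and to $(T_k - q)(T_k + 1) = 0$. In this subsection a shape may have any number of rows. The {\bf content} of a box is its column index minus its row index. For a standard tableau $t$, let $\sigma_k t$ be obtained by exchanging the entries $k$ and $k+1$.

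\begin{theorem}[Hoefsmit] \label{seminormal}
  The algebra $H_m$ is split semisimple. Its simple modules $S^\lambda$ are indexed by the shapes $\lambda$ with $m$ boxes. The module $S^\lambda$ has a basis $\{v_t\}$, indexed by the standard tableaux of shape $\lambda$, in which
  \begin{equation} \label{hoefsmit}
    (T_k - q)\, v_t = \frac{q\,[\rho - 1]}{[\rho]}\, (v_{\sigma_k t} - v_t).
  \end{equation}
  Here $\rho$ is the content of the box of $k+1$ minus the content of the box of $k$, and $v_{\sigma_k t} = 0$ if $\sigma_k t$ is not standard.
\end{theorem}

\begin{proof}
  See \cite{hoefsmit}, \cite[\S 3]{ram}, and, for arbitrary fields, \cite[Chapter 3]{mathas}. The usual form of the action is $T_k v_t = a_\rho v_t + (1 + a_\rho) v_{\sigma_k t}$ with $a_\rho = q^\rho / [\rho]$. We use the transposed matrices. They again give a complete set of simple modules, because the relations of $H_m$ are unchanged when words are reversed. Transposing replaces $1 + a_\rho$ by $1 + a_{-\rho} = q - a_\rho = q[\rho - 1]/[\rho]$.
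\end{proof}

The coefficient in \eqref{hoefsmit} vanishes exactly when $k$ and $k+1$ lie in the same row.

For $t$ of size $m$, let $t + i$ be the tableau obtained by placing $m+1$ at the end of row $i$. If $\lambda + \eps_i$ is a shape, then \eqref{hoefsmit} shows that $v_t \mapsto v_{t+i}$ is an $H_m$-linear map $S^\lambda \to S^{\lambda + \eps_i}$. The images of these maps decompose each simple $H_{m+1}$-module into simple $H_m$-modules.

\section{Equivariant resolutions for a quantum general linear group.} \label{quantumsection}

We define the analogues of Schur modules and Pieri maps in Section~\ref{schursection}, and the functor $\Phi$ in Section~\ref{functorsection}. In these two subsections $q \in K$ is a fixed admissible element. Pure resolutions and Pieri resolutions follow in Section~\ref{puresection}, and examples in Section~\ref{examplesection}.

\subsection{Quantum Schur modules.} \label{schursection}

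Define an operator $R$ on $V \otimes V$ by $R(x_a \otimes x_a) = q\, x_a \otimes x_a$ and, for $a < b$,
\[
  R(x_a \otimes x_b) = q\, x_b \otimes x_a, \qquad
  R(x_b \otimes x_a) = x_a \otimes x_b + (q-1)\, x_b \otimes x_a .
\]
This normalization is chosen so that
\begin{equation} \label{commutative}
  \operatorname{image}(R - q) = \langle\, x \otimes x' - x' \otimes x \mid x, x' \in V \,\rangle .
\end{equation}
The right side is the space of relations of the commutative ring $A$, and it does not depend on $q$.

Let $T_k$ act on $V^{\otimes m}$ as $R$ in positions $k$ and $k+1$. Multiply each basis vector $x_{a_1} \otimes \cdots \otimes x_{a_m}$ by $q^{\ell}$, where $\ell$ is the number of inversions of $(a_1, \dots, a_m)$. On the component of degree $\gamma \in \Z^n$, our formulas then become the standard ones for the permutation module $H_m \otimes_{H_\gamma} K$; see \cite[Chapter 3]{mathas}. Here $H_\gamma = H_{\gamma_1} \otimes \cdots \otimes H_{\gamma_n}$, and its generators act on $K$ by $q$. So $V^{\otimes m}$ is a $\Z^n$-graded $H_m$-module. For a shape $\lambda$ with $m$ boxes, put
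\[
  W_\lambda = \Hom_{H_m}(S^\lambda, V^{\otimes m}).
\]

\begin{lemma} \label{character}
  If $\lambda$ has at most $n$ rows, then $\ch W_\lambda = s_\lambda$. Otherwise $W_\lambda = 0$.
\end{lemma}

\begin{proof}
  This is Young's rule, and we recall how to read it off from \eqref{hoefsmit}. By semisimplicity and Frobenius reciprocity, $\dim (W_\lambda)_\gamma$ is the dimension of the quotient of $S^\lambda$ by the images of $T_k - q$ for $T_k \in H_\gamma$. In this quotient $v_t = v_{\sigma_k t}$ when both tableaux are standard, and $v_t = 0$ when $k$ and $k+1$ share a column. There are no other relations.

  Cut each $t$ into successive skew shapes of sizes $\gamma_1, \dots, \gamma_n$. The standard fillings of a skew shape are connected by exchanges of consecutive entries. Some filling has consecutive entries in one column if and only if the shape has two boxes in one column. So the quotient has one basis vector for each way to build $\lambda$ from horizontal strips of sizes $\gamma_1, \dots, \gamma_n$. Their number is the coefficient of $t^\gamma$ in $s_\lambda$.
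\end{proof}

Let $\lambda$ be a partition of $m$. We compute $\Hom_{H_m}(S^\lambda, V^{\otimes (m+1)})$ in two ways, using $V^{\otimes (m+1)} = V^{\otimes m} \otimes V = \bigoplus_\nu S^\nu \otimes W_\nu$. This gives a $\Z^n$-graded isomorphism
\begin{equation} \label{pieriiso}
  (\pi_i)_i \colon W_\lambda \otimes V \xrightarrow{\ \cong\ } \bigoplus_i W_{\lambda + \eps_i},
\end{equation}
where $i$ runs over the indices for which $\lambda + \eps_i$ is a partition. It is characterized by
\begin{equation} \label{pidef}
  w(v_t) \otimes x = \sum_i \pi_i(w \otimes x)(v_{t+i})
\end{equation}
for all $w \in W_\lambda$, $x \in V$, and standard $t$ of shape $\lambda$.

Call $(i,j)$ a {\bf path} from $\lambda$ if both $\lambda + \eps_i$ and $\lambda + \eps_i + \eps_j$ are partitions. For a path, put
\[
  \pi_{ij} = \pi_j \circ (\pi_i \otimes 1) \colon W_\lambda \otimes V \otimes V \to W_{\lambda + \eps_i + \eps_j}.
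\]

\begin{lemma} \label{commute}
  Let $w \in W_\lambda$ and $\eta = x \otimes x' - x' \otimes x$.
  \begin{enumerate}
  \item[\rm (a)] If $(i,i)$ is a path, then $\pi_{ii}(w \otimes \eta) = 0$.
  \item[\rm (b)] If $i \ne j$ and both $(i,j)$ and $(j,i)$ are paths, then $\pi_{ij}(w \otimes \eta) + \pi_{ji}(w \otimes \eta) = 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a standard tableau $t$ of shape $\lambda$. Using \eqref{pidef} twice, we get
  \begin{equation} \label{twosteps}
    w(v_t) \otimes \xi = \sum_{\text{paths } (i,j)} \pi_{ij}(w \otimes \xi)(v_{t+i+j})
  \end{equation}
  for all $\xi \in V \otimes V$. An element of $V^{\otimes (m+2)}$ has only one expression as $\sum_u w_u(v_u)$, with $u$ running over standard tableaux and $w_u \in W_{\operatorname{shape}(u)}$. So we may compare coefficients in such sums.

  By \eqref{commutative} we can write $\eta = (R - q)\xi$. Apply $T_{m+1} - q$ to \eqref{twosteps}. The left side becomes $w(v_t) \otimes \eta$. On the right side, each $\pi_{ij}(w \otimes \xi)$ is an $H_{m+2}$-linear map, so we can use \eqref{hoefsmit}. Let $c_{ij}$ be the coefficient that appears there for the tableau $t+i+j$. Since $c_{ii} = 0$, we get (a). In case (b) we get
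  \[
    \pi_{ij}(w \otimes \eta) = c_{ji}\, \pi_{ji}(w \otimes \xi) - c_{ij}\, \pi_{ij}(w \otimes \xi),
  \]
  which changes sign when $i$ and $j$ are exchanged.
\end{proof}

\begin{remark}
  The quantum matrix bialgebra attached to $R$ is, up to conventions, that of Dipper and Donkin \cite{dd}. Its coaction on $V^{\otimes m}$ commutes with $H_m$. So $A$ and the $W_\lambda$ are comodules, and the $A$-modules built below are equivariant for it. We will only use the $\Z^n$-grading. If $q = 1$ and $K$ has characteristic $0$, then $W_\lambda$ is the Schur module $\Sc_\lambda V$, and the construction is $\GL(V)$-equivariant.
\end{remark}

\subsection{Modules supported on partitions.} \label{functorsection}

Let $B = K[y_1, \dots, y_n]$ with $\deg y_i = \eps_i$. Let $\CC$ be the category of finitely generated $\Z^n$-graded $B$-modules $N$ such that $N_\gamma = 0$ unless $\gamma$ is a partition. It is closed under submodules and quotients. For $N \in \CC$ define
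\[
  \Phi(N) = \bigoplus_\lambda N_\lambda \otimes W_\lambda, \qquad
  x \cdot (u \otimes w) = \sum_i y_i u \otimes \pi_i(w \otimes x) \quad (x \in V).
\]
We grade $\Phi(N)$ by $\Z^n$ using only the gradings of the factors $W_\lambda$. Thus $N_\lambda \otimes W_\lambda$ has total degree $|\lambda|$.

\begin{proposition}
  The formula above makes $\Phi(N)$ a $\Z^n$-graded $A$-module, and $\Phi$ is an exact functor.
\end{proposition}

\begin{proof}
  We only have to check that $x$ and $x'$ commute. For $u \in N_\lambda$, and with $\eta$ as in Lemma~\ref{commute},
  \[
    x' \cdot (x \cdot (u \otimes w)) - x \cdot (x' \cdot (u \otimes w))
    = \sum_{\text{paths } (i,j)} y_i y_j u \otimes \pi_{ij}(w \otimes \eta).
  \]
  By that lemma, the terms with $i = j$ vanish, and the terms for which $(j,i)$ is also a path cancel in pairs. In each remaining term, $\lambda + \eps_j$ is not a partition. Hence $y_j u = 0$, and the term vanishes.
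\end{proof}

For a partition $\lambda$, let $B(-\lambda)$ be free on a generator of degree $\lambda$, and put
\[
  P_\lambda = B(-\lambda) \big/ \big( y_i^{\lambda_{i-1} - \lambda_i + 1} \mid 2 \le i \le n \big).
\]
The component $(P_\lambda)_\nu$ is one-dimensional if $\nu/\lambda$ is a horizontal strip, and is zero otherwise. So $P_\lambda \in \CC$. For any $N \in \CC$, the monomials in this ideal send $N_\lambda$ to degrees that are not partitions. Therefore $\Hom(P_\lambda, N) = N_\lambda$, and $P_\lambda$ is projective in $\CC$.

\begin{lemma} \label{projectives}
  Let $\lambda$ and $\nu$ be partitions.
  \begin{enumerate}
  \item[\rm (a)] The $A$-module $\Phi(P_\lambda)$ is isomorphic to $A \otimes W_\lambda$.
  \item[\rm (b)] We have $\Tor_i^B(P_\lambda, K)_\nu = 0$ for $i > 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $u$ span a nonzero component $(P_\lambda)_\kappa$. Since \eqref{pieriiso} is surjective,
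  \[
    V \cdot (u \otimes W_\kappa) = \bigoplus_i y_i u \otimes W_{\kappa + \eps_i}.
  \]
  By induction on $|\kappa|$, the summand $W_\lambda$ generates $\Phi(P_\lambda)$. So there is a surjection $A \otimes W_\lambda \to \Phi(P_\lambda)$. Both sides have the same character by Lemma~\ref{character} and \eqref{pieriformula}, so it is an isomorphism.

  (b) The module $P_\lambda$ is resolved over $B$ by a Koszul complex. Its generators have degrees $\gamma = \lambda + \sum_{j \in J} (\lambda_{j-1} - \lambda_j + 1)\eps_j$ for $J \subseteq \{2, \dots, n\}$. If $J$ is nonempty and $j$ is its least element, then $\gamma_j = \lambda_{j-1} + 1 > \gamma_{j-1}$. So $\gamma$ is not a partition.
\end{proof}

\begin{theorem} \label{main}
  Let $q \in K$ be admissible and let $N \in \CC$. The $i$th term of the minimal free resolution of $\Phi(N)$ over $A$ is
  \[
    \bigoplus_{\nu \text{ \rm a partition}} \Tor_i^B(N, K)_\nu \otimes A \otimes W_\nu .
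  \]
\end{theorem}

\begin{proof}
  Choose minimal generators of $N$, map the corresponding sum of modules $P_\lambda$ onto $N$, and repeat with the kernel. This gives a resolution $P_\bullet \to N$ in $\CC$ whose differentials vanish modulo $(y_1, \dots, y_n)$. By Lemma~\ref{projectives}(b), it can be used to compute $\Tor^B_i(N,K)_\nu$ for each partition $\nu$. So the dimension of this space is the multiplicity of $P_\nu$ in $P_i$.

  By exactness of $\Phi$ and Lemma~\ref{projectives}(a), $\Phi(P_\bullet)$ is a free resolution of $\Phi(N)$ with the stated terms. Every nonzero component $P_\nu \to P_\lambda$ of a differential has $|\nu| > |\lambda|$. So the entries of the differentials of $\Phi(P_\bullet)$ have positive degree, and the resolution is minimal.
\end{proof}

\subsection{Pure resolutions and Pieri resolutions.} \label{puresection}

\begin{theorem} \label{pure}
  Let $e_1, \dots, e_n$ be positive integers, and define $\alpha(0), \dots, \alpha(n)$ by \eqref{alphas}. For large $K$ of any characteristic, there is a $\Z^n$-graded $A$-module $M$ of finite length such that
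  \[
    \ch \Tor_i^A(M, K) = s_{\alpha(i)} \qquad (0 \le i \le n).
  \]
  Its minimal free resolution is pure, with $i$th differential of degree $e_i$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{specialize} we may assume that $K$ contains an admissible $q$. Put
  \[
    N = B(-\lambda) / (y_1^{e_1}, \dots, y_n^{e_n}).
  \]
  Since $e_j = \lambda_{j-1} - \lambda_j + 1$ for $j \ge 2$, this is a quotient of $P_\lambda$. So $N \in \CC$, and $M = \Phi(N)$ has finite length.

  The space $\Tor_i^B(N,K)$ has one basis vector of degree $\lambda + \sum_{j \in J} e_j \eps_j$ for each $J \subseteq \{1, \dots, n\}$ of size $i$. Suppose that $J$ contains some $j \ge 2$ but not $j-1$. Then the entries in positions $j-1$ and $j$ are $\lambda_{j-1}$ and $\lambda_{j-1} + 1$, so the degree is not a partition. This leaves only $J = \{1, \dots, i\}$. Its degree is $\lambda$ for $i = 0$, and otherwise it is
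  \[
    \alpha(i) = (\lambda_1 + e_1, \lambda_1 + 1, \dots, \lambda_{i-1} + 1, \lambda_{i+1}, \dots, \lambda_n),
  \]
  which is a partition. Now apply Theorem~\ref{main}.
\end{proof}

Fix $e = (e_1, \dots, e_n)$. Following \cite[\S 1]{floystad}, let $L'(e)$ be the rational vector space spanned by the $\Z^n$-graded tables that satisfy the multigraded Herzog--K\"uhl equations and are pure with degree differences $e$. Let $L(e) \subseteq L'(e)$ be the span of those that are Betti tables of finite length modules over $K$.

Put $r = \gcd(e_1, \dots, e_n)$. Let $\tau$ be the table obtained from the characters in Theorem~\ref{pure} for $e/r$ by substituting $t_j^r$ for $t_j$. Fl\o ystad proves that the shifts of $\tau$ by $\Z^n$ form a basis for the lattice of integral points of $L'(e)$. So $L'(e)$ is a free module of rank one over $\Q[t_1^{\pm 1}, \dots, t_n^{\pm 1}]$, and $L(e)$ corresponds to an ideal.

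\begin{corollary} \label{floystadquestion}
  We have $L(e) = L'(e)$ for every field $K$ and every $e$.
\end{corollary}

\begin{proof}
  For large $K$, apply Theorem~\ref{pure} to $e/r$ and pull back along the flat map $x_j \mapsto x_j^r$. The result has table $\tau$. If $K$ is a small finite field, do this over a finite extension $K'$ and restrict scalars. The result has table $[K' : K]\, \tau$.
\end{proof}

If $r = 1$, Fl\o ystad's basis theorem also shows that the ranks in Theorem~\ref{pure} are the smallest possible for a $\Z^n$-graded pure resolution of a finite length module.

We turn to Pieri resolutions. Let $\beta^1/\alpha, \dots, \beta^r/\alpha$ be nonempty horizontal strips. Applying $\Phi$ to multiplication by the monomials $y^{\beta^k - \alpha}$ gives a map
\begin{equation} \label{pierimap}
  \bigoplus_{k=1}^r A \otimes W_{\beta^k} \to A \otimes W_\alpha .
\end{equation}
For $q = 1$ in characteristic $0$, its components are nonzero and $\GL(V)$-equivariant. So they are the Pieri maps of \cite{sw}.

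\begin{corollary} \label{pieri}
  Let $q \in K$ be admissible. Let $I \subset B$ be the ideal generated by $y_i^{\alpha_{i-1} - \alpha_i + 1}$ for $2 \le i \le n$ and $y^{\beta^k - \alpha}$ for $1 \le k \le r$. The $i$th term of the minimal free resolution of the cokernel of \eqref{pierimap} is
  \[
    \bigoplus_{\nu \text{ \rm a partition}} \Tor_i^B(B/I, K)_{\nu - \alpha} \otimes A \otimes W_\nu .
  \]
\end{corollary}

\begin{proof}
  The cokernel is $\Phi\big((B/I)(-\alpha)\big)$, so this follows from Theorem~\ref{main}.
\end{proof}

\subsection{Examples.} \label{examplesection}

\begin{eg}
  Let $n = 4$, $\alpha = (4,2,1,0)$, $\beta^1 = (5,3,1,0)$, and $\beta^2 = (5,2,2,0)$. Then $I = J + (y_4^2)$, where $J = (y_1y_2,\, y_1y_3,\, y_2^3,\, y_3^2)$. The first syzygies of $J$ have degrees $y_1y_2y_3$, $y_1y_2^3$, $y_1y_3^2$, and $y_2^3y_3^2$. Its only second syzygy has degree $y_1y_2^3y_3^2$. Tensor with the Koszul complex on $y_4^2$, add $\alpha$ to each degree, and keep the partitions. Writing $\nu$ for $A \otimes W_\nu$, we get
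  \[
    0 \to (5,5,3,2) \to
    \begin{array}{c} (5,5,3,0) \\ (5,3,2,2) \end{array} \to
    \begin{array}{c} (5,5,1,0) \\ (5,3,2,0) \\ (5,2,2,2) \end{array} \to
    \begin{array}{c} (5,3,1,0) \\ (5,2,2,0) \end{array} \to (4,2,1,0).
  \]
  This agrees with the resolution found by computer in characteristic $0$ in \cite[\S 2.4]{sw}.
\end{eg}

\begin{eg} \label{failure}
  For every prime $p$ and every $n \ge 2$, Theorem~\ref{pure} becomes false if we ask for $\GL(V)$-equivariance. Let $K$ have characteristic $p$, let $m \ge 3$ be a power of $p$, and take $e = (m-1, 2, 1, \dots, 1)$. Then $\alpha(0) = \eps_1$ and $\alpha(1) = m\eps_1$.

  An equivariant resolution with these characters would begin with $A \otimes W \to A \otimes V$, where $W$ is a subrepresentation of $A_{m-1} \otimes V$ that contains $x_1^{m-1} \otimes x_1$. So $W$ contains the coefficient of each power of $u$ in $(x_1 + ux_2)^{m-1} \otimes (x_1 + ux_2)$. We have $\binom{m-1}{k} \equiv (-1)^k \pmod p$. Hence the coefficients of $u$ and $u^2$ are, up to sign,
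  \[
    x_1^{m-2}\, \omega \quad \text{and} \quad x_1^{m-3} x_2\, \omega,
    \qquad \text{where } \omega = x_2 \otimes x_1 - x_1 \otimes x_2 .
  \]
  These two generators have a linear syzygy, which contradicts $e_2 = 2$.
\end{eg}

\section{Bott's theorem for toric vector bundles.} \label{bottsection}

In this section $n \ge 2$ and $\P^{n-1} = \operatorname{Proj} A$. A {\bf toric} vector bundle is one that is equivariant for the diagonal torus, so that the cohomology groups of its twists are $\Z^n$-graded. Section~\ref{glsection} does not depend on this section.

\begin{theorem} \label{bott}
  Let $\mu_1 \ge \cdots \ge \mu_{n-1} \ge 0$ be integers. Put $z_i = \mu_i - i$ for $1 \le i \le n-1$, $z_0 = \infty$, and $z_n = -\infty$. For large $K$ of any characteristic, there is a toric vector bundle $\EE_\mu$ on $\P^{n-1}$ such that for all $a \in \Z$ and $0 \le i \le n-1$,
  \[
    \ch \Hs^i(\P^{n-1}; \EE_\mu(a)) =
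    \begin{cases}
      s_{(\mu_1 - 1, \dots, \mu_i - 1,\, a + i,\, \mu_{i+1}, \dots, \mu_{n-1})} & \text{if } z_i > a > z_{i+1}, \\
      0 & \text{otherwise.}
    \end{cases}
  \]
\end{theorem}

We obtain $\EE_\mu$ by applying $\Phi$ to an injective resolution. The complex $C_\nu$ used to compute its cohomology is modeled on that of Ottaviani and Rubei \cite{or}.

\subsection{General setup.}

Let $\DD$ be the category of finite length $\Z^{n-1}$-graded $K[y_2, \dots, y_n]$-modules supported on partitions in $\Z^{n-1}$. Here $y_{j+1}$ raises the $j$th coordinate. For $N \in \CC$, put
\[
  \ol{N} = N / (y_1 - 1)N \in \DD .
\]
This functor is exact, since $y_1 - 1$ is a nonzerodivisor on every graded module. Each $P_\kappa$ is finite and free over $K[y_1]$. Hence every $N \in \CC$ is finite over $K[y_1]$, and $\ol{N} = 0$ exactly when $N$ has finite length.

The module $\ol{P}_\kappa$ is one-dimensional in the degrees $\gamma$ with
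\begin{equation} \label{interlace}
  \kappa_j \ge \gamma_j \ge \kappa_{j+1} \qquad (1 \le j \le n-1),
\end{equation}
and is zero elsewhere. Multiplication by a monomial between two nonzero components is bijective. We regard a partition in $\Z^{n-1}$ as a partition in $\Z^n$ with last entry $0$.

\begin{lemma} \label{injectives}
  Let $K(-\mu) \in \DD$ be the simple module in degree $\mu$. There is a bounded complex $P^0 \to P^1 \to \cdots$ of finite sums of modules $P_\kappa$ with $|\kappa| \le |\mu|$, such that $\ol{P}^\bullet$ is a resolution of $K(-\mu)$.
\end{lemma}

\begin{proof}
  Let $\kappa_n = 0$. We claim that $\ol{P}_\kappa$ is the injective hull of $K(-\kappa)$ in $\DD$. Let $E$ be the injective hull among all graded modules. It is one-dimensional in each degree $\gamma \le \kappa$, and it contains $\ol{P}_\kappa$. Suppose that a submodule of $E$ is nonzero in a degree $\gamma$ with $\gamma_j < \kappa_{j+1}$. Then it is nonzero in the degree obtained from $\kappa$ by replacing $\kappa_j$ with $\gamma_j$, which is not a partition. So every map from an object $L$ of $\DD$ to $E$ lands in $\ol{P}_\kappa$. This gives $\Hom(L, \ol{P}_\kappa) = (L_\kappa)^*$ and proves the claim.

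  Take a minimal injective resolution of $K(-\mu)$ in $\DD$. The largest total degree that occurs drops at each step. So the resolution is finite, and it involves only $\kappa$ with $|\kappa| \le |\mu|$.

  It remains to lift the differentials. Let $\kappa_n = \kappa'_n = 0$. Both $\Hom(P_\kappa, P_{\kappa'})$ and $\Hom(\ol{P}_\kappa, \ol{P}_{\kappa'})$ are one-dimensional if $\kappa/\kappa'$ is a horizontal strip, and both are zero otherwise. The natural map between them is injective, because $P_{\kappa'}$ is free over $K[y_1]$. So it is bijective, and the resolution lifts uniquely to a complex in $\CC$.
\end{proof}

For a partition $\nu \in \Z^n$ and $0 \le i \le n-1$, put
\[
  \nu^{(i)} = (\nu_1 + 1, \dots, \nu_i + 1, \nu_{i+2}, \dots, \nu_n) \in \Z^{n-1}.
\]
For $L \in \DD$ define
\[
  C_\nu(L) \colon \quad L_{\nu^{(0)}} \to L_{\nu^{(1)}} \to \cdots \to L_{\nu^{(n-1)}},
\]
where the $i$th map is multiplication by $y_{i+1}^{\nu_i - \nu_{i+1} + 1}$. If two consecutive multiplications are performed in the opposite order, they pass through a degree with adjacent entries $\nu_{i+1}$ and $\nu_{i+1} + 1$. So $C_\nu(L)$ is a complex. For the same reason, the natural map $N_\nu \to \ol{N}_{\nu^{(0)}}$ defines a map of complexes $N_\nu \to C_\nu(\ol{N})$ for $N \in \CC$.

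\begin{lemma} \label{quasi}
  If $|\nu| > |\kappa| - n$, then $(P_\kappa)_\nu \to C_\nu(\ol{P}_\kappa)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Put $l_j = \nu_j - j$ and $k_j = \kappa_j - j$, and consider the $n-1$ intervals $[k_{j+1}, k_j)$. By \eqref{interlace}, the $i$th term of $C_\nu(\ol{P}_\kappa)$ is nonzero exactly when each interval contains one of the numbers $l_j$ with $j \ne i+1$.

  If some interval contains no $l_j$, then both complexes are zero. Otherwise one of the following holds.
  \begin{enumerate}
  \item One interval contains two of the $l_j$. Then $(P_\kappa)_\nu = 0$, and $C_\nu(\ol{P}_\kappa)$ consists of two adjacent terms joined by an isomorphism.
  \item We have $l_1 \ge k_1$. This is the case in which $\nu / \kappa$ is a horizontal strip. Only the $0$th term of $C_\nu(\ol{P}_\kappa)$ is nonzero, and $(P_\kappa)_\nu$ maps isomorphically onto it.
  \item We have $l_n < k_n$. Then $l_j < k_j$ for all $j$, so $|\nu| \le |\kappa| - n$, which we have excluded. \qedhere
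  \end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{bott}.}

Suppose first that $K$ contains an admissible $q$. Take $P^\bullet$ from Lemma~\ref{injectives}, and put $F^\bullet = \Phi(P^\bullet)$. This is a bounded complex of free $\Z^n$-graded $A$-modules generated in total degrees at most $|\mu|$. For $i > 0$, the module $\Hs^i(P^\bullet)$ has finite length, and hence so does $\Hs^i(F^\bullet)$.

Let $a \ge 1 - n$, and let $\nu$ be a partition with $|\nu| = |\mu| + a$. By Lemmas~\ref{injectives} and~\ref{quasi}, both maps in
\[
  P^\bullet_\nu \to \operatorname{Tot} C_\nu(\ol{P}^\bullet) \leftarrow C_\nu(K(-\mu))
\]
are quasi-isomorphisms. So $\Hs^i(P^\bullet_\nu)$ is one-dimensional if $\nu^{(i)} = \mu$, and is zero otherwise. The equation $\nu^{(i)} = \mu$ means that
\[
  \nu = (\mu_1 - 1, \dots, \mu_i - 1,\, a + i,\, \mu_{i+1}, \dots, \mu_{n-1}).
\]
For $a \ge 1-n$, this is a partition exactly when $z_i > a > z_{i+1}$. By Lemma~\ref{character}, $\Hs^i(F^\bullet)_{|\mu| + a}$ therefore has the character stated in the theorem for all $a \ge 1-n$. By Lemma~\ref{specialize}, a complex $F^\bullet$ with all of these properties exists for large $K$.

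Sheafify $F^\bullet(|\mu|)$. We get a bounded complex of toric vector bundles that is exact in positive degrees. So the kernel $\EE_\mu$ of its first map is a toric vector bundle. The terms of the complex are sums of line bundles $\OO(b)$ with $b \ge 0$, and these have no higher cohomology after a twist by $a \ge 1-n$. Hence
\[
  \Hs^i(\P^{n-1}; \EE_\mu(a)) = \Hs^i(F^\bullet)_{|\mu| + a} \qquad (a \ge 1-n),
\]
which proves the theorem in this range.

In particular, $\Hs^j(\EE_\mu(-1-j)) = 0$ for $0 \le j \le n-2$, since $-1-j \le z_{j+1}$. By Serre duality, this says that $\EE_\mu^*$ is $0$-regular in the sense of Castelnuovo and Mumford. It follows that $\Hs^j(\EE_\mu(a)) = 0$ whenever $j \le n-2$ and $a \le -1-j$. So for $a < 1-n$, only $\Hs^{n-1}$ can be nonzero.

It remains to compute the equivariant Euler characteristic $\chi_a$ of $\EE_\mu(a)$. We have shown that $\chi_a = s_{(a, \mu)}$ for $a \ge 1-n$. The Koszul complex gives the recurrence
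\[
  \sum_{k=0}^n (-1)^k \ch\big({\textstyle\bigwedge^k} V\big)\, \chi_{a-k} = 0 .
\]
The sequence $s_{(a,\mu)}$ satisfies the same recurrence, since it is a combination of $t_1^a, \dots, t_n^a$ with coefficients independent of $a$. As $\ch \bigwedge^n V$ is invertible, $\chi_a = s_{(a,\mu)}$ for all $a$. Reordering the rows of the determinant gives the stated character of $\Hs^{n-1}$. \qed

\begin{corollary}
  Let $K$ be an infinite field. Every strictly decreasing sequence of $n-1$ integers is the root sequence of a toric supernatural bundle on $\P^{n-1}$. Every Veronese embedding of $\P^{n-1}$ has a toric Ulrich bundle.
\end{corollary}

\begin{proof}
  Theorem~\ref{bott} says that $\EE_\mu$ is supernatural in the sense of \cite{es}, with roots $z_1, \dots, z_{n-1}$. Every strictly decreasing sequence arises in this way up to translation. A supernatural bundle with roots $-d, -2d, \dots, -(n-1)d$ is Ulrich for $\OO(d)$.
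\end{proof}

\section{Toward $\GL(V)$-equivariant pure resolutions.} \label{glsection}

In characteristic $0$, some multiple of the Betti table of any finite length module is the table of a $\GL(V)$-equivariant module, by \cite{efw} and \cite{es}. Example~\ref{failure} shows that this proof breaks down in characteristic $p$. We show here that the conclusion still holds asymptotically. In this section $K$ is any field and modules are $\Z$-graded. We write $\B(M)_{i,d} = \dim \Tor_i^A(M,K)_d$.

\subsection{Approximation by equivariant modules.}

\begin{theorem} \label{density}
  Let $M$ be a graded $A$-module of finite length. There are $\GL(V)$-equivariant graded modules $M^{(k)}$ of finite length, vanishing in each degree in which $M$ vanishes, such that
  \[
    \lim_{k \to \infty} \binom{k + n^2 - 1}{k}^{-1} \B(M^{(k)}) = \B(M).
  \]
\end{theorem}

\begin{proof}
  Let $y_b$ denote the operator by which $x_b$ acts on $M$. Let $S = K[z_{ab}]$ be the polynomial ring on the entries of an $n \times n$ matrix $z$. Let $\GL(V)$ act on each column $(z_{1b}, \dots, z_{nb})$ as it acts on $(x_1, \dots, x_n)$. Put
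  \[
    M^{(k)}_j = M_j \otimes S_{k+j},
  \]
  with $\GL(V)$ acting on the second factor only. Let $x_a$ act as $\sum_b y_b \otimes z_{ab}$. These operators commute, and they make $M^{(k)}$ an equivariant $A$-module.

  Fix $d$. As $k$ varies, the degree $d$ strands of the Koszul complexes of the $M^{(k)}$ are the graded pieces of one complex $C_\bullet$ of finite free graded $S$-modules, with
  \[
    C_i = {\textstyle\bigwedge^i} V \otimes M_{d-i} \otimes S(d-i).
  \]
  Over the fraction field of $S$ the matrix $z$ is invertible. Its exterior powers identify $C_\bullet$ with the scalar extension of the degree $d$ strand of the Koszul complex of $M$. So $\Hs_i(C_\bullet)$ is a finitely generated graded $S$-module of rank $\B(M)_{i,d}$. Therefore $\B(M^{(k)})_{i,d} = \dim \Hs_i(C_\bullet)_k$, divided by $\dim S_k$, tends to $\B(M)_{i,d}$.
\end{proof}

Let $\Delta_s$ be the real cone generated by the Betti tables of finite length modules concentrated in degrees $0, \dots, s$.

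\begin{corollary} \label{interior}
  Over any field, every rational point in the relative interior of $\Delta_s$ has a positive multiple that is the Betti table of a $\GL(V)$-equivariant module.
\end{corollary}

\begin{proof}
  The tables of equivariant modules generate a convex subcone of $\Delta_s$, which is dense by Theorem~\ref{density}. A dense convex subset of a finite-dimensional convex set contains its relative interior. A rational point in a cone generated by integral tables is a nonnegative rational combination of them. Clear denominators and take the direct sum.
\end{proof}

\subsection{An open problem.}

By Theorem~\ref{density}, a homogeneous linear inequality that holds for the Betti tables of all $\GL(V)$-equivariant finite length modules holds for all finite length modules. Pure tables span the extremal rays of $\Delta_s$, so Corollary~\ref{interior} does not reach them when $s > 0$. Theorem~\ref{pure} realizes them, but only after $\GL(V)$ has been deformed.

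\begin{problem} \label{openproblem}
  Let $K$ have characteristic $p$. Is every degree sequence $d_0 < \cdots < d_n$ the degree sequence of a $\GL(V)$-equivariant pure resolution of a finite length $A$-module?
\end{problem}

Example~\ref{failure} shows that such a resolution cannot always have the characters $s_{\alpha(i)}$.

\begin{thebibliography}{EFW}

\bibitem[DD]{dd} R.~Dipper and S.~Donkin, Quantum $GL_n$, \emph{Proc. London Math. Soc.} (3) {\bf 63} (1991), 165--211.

\bibitem[EFW]{efw} D.~Eisenbud, G.~Fl\o ystad, and J.~Weyman, The existence of equivariant pure free resolutions, \emph{Ann. Inst. Fourier} {\bf 61} (2011), 905--926.

\bibitem[ES]{es} D.~Eisenbud and F.-O.~Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} {\bf 22} (2009), 859--888.

\bibitem[Fl]{floystad} G.~Fl\o ystad, The linear space of Betti diagrams of multigraded artinian modules, \emph{Math. Res. Lett.} {\bf 17} (2010), arXiv:1001.3235.

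\bibitem[Ho]{hoefsmit} P.~N.~Hoefsmit, \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Ph.D. thesis, University of British Columbia, 1974.

\bibitem[Mac]{macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Man]{manin} Yu.~I.~Manin, \emph{Quantum Groups and Noncommutative Geometry}, second edition, Springer, 2018.

\bibitem[Mat]{mathas} A.~Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series 15, American Mathematical Society, 1999.

\bibitem[Ol]{olver} P.~J.~Olver, Differential hyperforms I, University of Minnesota Mathematics Report 82-101, 1982.

\bibitem[OR]{or} G.~Ottaviani and E.~Rubei, Quivers and the cohomology of homogeneous vector bundles, \emph{Duke Math. J.} {\bf 132} (2006), 459--508.

\bibitem[Ra]{ram} A.~Ram, Seminormal representations of Weyl groups and Iwahori--Hecke algebras, \emph{Proc. London Math. Soc.} (3) {\bf 75} (1997), 99--133.

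\bibitem[Sa]{sam} S.~V~Sam, Computing inclusions of Schur modules, \emph{J. Softw. Algebra Geom.} {\bf 1} (2009), 5--10.

\bibitem[SS]{ss} S.~V~Sam and A.~Snowden, GL-equivariant modules over polynomial rings in infinitely many variables, \emph{Trans. Amer. Math. Soc.} {\bf 368} (2016), 1097--1158.

\bibitem[SW]{sw} S.~V~Sam and J.~Weyman, Pieri resolutions for classical groups, \emph{J. Algebra} {\bf 329} (2011), 222--259.

\end{thebibliography}

\end{document}
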